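\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Linearized non-divergence for arbitrary subgroups]{Linearized non-divergence and focusing for arbitrary subgroups of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

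\begin{abstract}
Richard and Shah proved that, modulo the centralizer, translation cannot uniformly contract a piece of a linear orbit of a connected reductive subgroup. We prove a form of their inequality for every subgroup, and indeed every bounded symmetric subset, of a reductive group over any local field. The constants do not depend on the subset, and over the reals the inequality holds with constant~$1$ in all representations at once. We deduce that the original statement characterizes the completely reducible subgroups, and we obtain a focusing theorem with a polynomial rate. The main step is geometric: in a symmetric space or a Bruhat--Tits building, the joint displacement of a set of matrices is almost minimized on the convex hull of the images of any point under words of a fixed length.
\end{abstract}

\maketitle

\section{Introduction}
Counting problems on homogeneous varieties lead one to translate a piece $\Omega$ of a subgroup $H$ of a reductive group $G$ by elements $g\in G$, and to ask how $g\Omega$ is distributed in a space of lattices. In the method of Eskin, Mozes and Shah~\cite{EMS96,EMS97}, both the escape of mass and the concentration on smaller homogeneous subspaces are governed by the quantities $\sup_{\omega\in\Omega}\Nm{g\omega v}$, for vectors $v$ in linear representations $V$ of~$G$.

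The basic lower bound is due to Richard and Shah~\cite[Theorem~1.1]{RS}, after the case of tori in~\cite{EMS97}. Let $G$ be a connected semisimple real Lie group and $H$ a connected subgroup which is reductive in $G$. They find a closed set $Y$ with $G=Y\cdot Z_G(H)^0$ such that, for every $V$ and every $\Omega\subset H$ with nonempty interior, there is $c>0$ with
\begin{equation}\label{RS}
\sup_{\omega\in\Omega}\Nm{y\omega v}\geq c\Nm{v}\qquad(y\in Y,\ v\in V).
\end{equation}
Richard~\cite{Ri} proved an ultrametric analogue for connected strongly reductive $H$, under conditions on $V$ which are automatic in characteristic zero. Inequality~\eqref{RS} is the ``analytic stability'' on which Richard and Zamojski~\cite{RZ} base their description of limit measures. For subgroups defined over $\Q$, not necessarily reductive, Zhang~\cite[\S2]{Zh} reduces the lower bound for \emph{integral} vectors to the case of eigenvectors of $H$ in exterior powers.

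The proofs in~\cite{RS,Ri} use an equivariant projection onto $H$-invariants, and the constant $c$ depends on $H$, on $\Omega$ and on $V$. For general $H$ the statement itself is false. The upper unipotent subgroup of $\SL_2(\R)$ and its centralizer fix the first basis vector up to sign, while $\SL_2(\R)$ contracts it. We show that all hypotheses on $H$ can nevertheless be dropped, once elements commuting with $\Omega$ are replaced by elements $z$ which keep $z\Omega z^{-1}$ bounded. We also show that this replacement is forced.

\subsection{Terminological conventions}\label{conventions}
Throughout, $k$ is a local field of any characteristic, $\mathbf G$ is a connected reductive $k$-subgroup of $\GL_n$, and $G=\mathbf G(k)$. Representations are finite dimensional, algebraic and defined over $k$.

If $k$ is $\R$ or $\C$, we use the usual absolute value, and we choose coordinates in which $G$ is stable under conjugate transpose~\cite{Mo}. A norm on a representation is then \emph{adapted} if it comes from an inner product for which the unitary elements of $G$ act isometrically and the self-adjoint elements of $\mathrm{Lie}(G)$ act by self-adjoint operators. Every representation has an adapted norm, by the unitary trick.

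For $g\in\GL_n(k)$ we put $|g|=(\sum_i\log^2\sigma_i)^{1/2}$, where the $\sigma_i$ are the singular values of $g$ (the absolute values of its elementary divisors, if $k$ is ultrametric). For $\Omega\subset G$ we put
\[
|\Omega|=\sup_{\omega\in\Omega}|\omega|,\qquad \ell(\Omega)=\inf_{h\in G}|h\Omega h^{-1}|.
\]
We call $\Omega$ \emph{bounded} if $|\Omega|<\infty$, and \emph{symmetric} if $e\in\Omega=\Omega^{-1}$. The set of products of $L$ elements of $\Omega$ is written $\Omega^L$.

\subsection{Statements of the main results}

\begin{theorem}[Linearized non-divergence]\label{main}
There is an absolute constant $C_0$ with the following property. Let $0<\eps\leq1$ and let $L\geq C_0n^{20}\eps^{-3}$ be an integer. For every bounded symmetric subset $\Omega$ of $G$ and every $g\in G$ there exists $z\in G$ such that
\begin{enumerate}
\item[1)] $|z\Omega z^{-1}|\leq(1+\eps)\,\ell(\Omega)+\eps+b_G$, where $b_G$ depends only on $\mathbf G\subset\GL_n$;
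\item[2)] for every representation $V$ of $G$ and every norm on $V$,
\begin{equation}\label{mainineq}
\sup_{\omega\in\Omega^L}\Nm{g\omega v}\geq c\Nm{zv}\qquad(v\in V),
\end{equation}
where $c>0$ depends only on $G$, $V$ and the norm.
\end{enumerate}
If $k$ is archimedean, then $b_G=0$, and $c=1$ for every adapted norm.
\end{theorem}

Now let $H$ be any subgroup of $G$; it need not be closed or connected. A subset $\Omega\subset H$ is \emph{spanning for $V$} if $\Omega$ and $H$ have the same linear span in $\End(V)$. Zariski dense subsets are spanning, and every spanning set contains a finite one. A map $g\mapsto z_g$ from $G$ to $G$ is a \emph{minorant for $H$} if, for every normed representation $V$ and every $\Omega\subset H$ spanning for $V$, there is $c>0$ such that
\begin{equation}\label{minorant}
\sup_{\omega\in\Omega}\Nm{g\omega v}\geq c\Nm{z_gv}\qquad(g\in G,\ v\in V).
\end{equation}
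A set $Z\subset G$ \emph{coarsely centralizes} $H$ if $\{zhz^{-1}:z\in Z\}$ is bounded for each $h\in H$. Following Serre~\cite{Se}, $H$ is \emph{completely reducible in $G$} if every parabolic $k$-subgroup containing $H$ has a Levi $k$-subgroup containing $H$. In characteristic zero this means that the Zariski closure of $H$ is reductive.

\begin{theorem}[Arbitrary subgroups]\label{subgroups}
Let $H$ be any subgroup of $G$.
\begin{enumerate}
\item[1)] There is a minorant for $H$ whose image $Z$ coarsely centralizes $H$. For this minorant, \eqref{minorant} also holds with $\Omega$ equal to one finite subset of $H$ which does not depend on $V$.
\item[2)] If $Z'$ is the image of any minorant for $H$, then every set which coarsely centralizes $H$ lies in $BZ'$ for some compact $B\subset G$.
\item[3)] The following are equivalent:
\begin{enumerate}
\item[(a)] there is a closed set $Y$ with $G=Y\cdot Z_G(H)$ which satisfies~\eqref{RS} for every normed representation and every spanning $\Omega\subset H$;
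\item[(b)] $H$ is completely reducible in $G$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus, up to a compact factor on the left, $Z$ is both the largest coarsely centralizing set and the smallest possible image of a minorant.

\begin{theorem}[Linearized focusing]\label{focusing}
Let $k=\R$, and let $g\mapsto z_g$ be a minorant for a subgroup $H$ of $G$. Let $v$ be a vector in a normed representation $V$, and let $\Omega\subset H$ be bounded and spanning for $V$. Write $F$ for the pointwise stabilizer of $Hv$ in $G$, and put
\[
|g|_F=\inf_{f\in F}|gf|,\qquad \nu(g)=\log^+\sup_{\omega\in\Omega}\Nm{g\omega v}.
\]
Then there is $C>0$ such that, for all $g\in G$,
\[
C^{-1}\nu(g)-1\leq |g|_F\leq C\bigl(1+\nu(g)+|z_g|_F\bigr).
\]
\end{theorem}

\subsubsection{About Theorem~\ref{main}}
One element $z$ and one length $L$ serve for all representations. In the archimedean case the bound in~1) is optimal up to $\eps$, since $|z\Omega z^{-1}|\geq\ell(\Omega)$ for every $z$.

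We have not tried to optimize the exponents in $L$, but $L$ must grow at least like a power of $n$ and of $1/\eps$. In $\GL_n(\R)$ take $\Omega=\{e,s^{\pm1}\}$, where $s$ permutes the basis cyclically, and $g=\diag(R,1,\dots,1)$. If $2L+1<n$, then~\eqref{mainineq} gives $\Nm{ze_j}\leq1$ for some $j$, so $\det z$ is bounded by~1). But the representation $\det^{-1}$ gives $|\det z|\geq R$, which is absurd for large $R$. In $\SL_2(\R)$ take $g=e$ and $\Omega=\{e,u^{\pm1}\}$ with $u\neq e$ unipotent. Then $\ell(\Omega)=0$, while~\eqref{mainineq} gives $\Nm{z}\ll L$ and hence $|zuz^{-1}|\gg L^{-2}$.

The reductivity of $G$ cannot be dropped. In $\mathrm{SO}(2)\ltimes\R^2$ take $\Omega=\{\pm1\}\subset \mathrm{SO}(2)$, so that~1) forces $z$ to be bounded. Let $g$ be the translation by $(R,0)$, and let $v=x_1^2-R^2$ in the space of polynomials of degree at most two. The two sides of~\eqref{mainineq} then have orders $R$ and $R^2$.

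The theorem is deduced from a statement on convex hulls, Theorem~\ref{hull}. The idea of looking in a convex hull is Richard's~\cite{Ri}. Over an ultrametric field he takes a compact open subgroup of $H$, and finds a fixed point in the convex hull of one of its orbits. In our setting the group generated by $\Omega$ may have unbounded orbits, and the convex hull of a bounded part of an orbit is not invariant. The substitute for the fixed point theorem is Proposition~\ref{coarse}, which compares many nested hulls at once.

\subsubsection{About Theorems~\ref{subgroups} and~\ref{focusing}}
In characteristic zero, the implication (b)$\Rightarrow$(a) gives back the existence of the sets $Y$ of~\cite{RS,Ri} in algebraic groups, though not the explicit description of $Y$ by Mostow's decomposition in~\cite{RS}. In positive characteristic it places no condition on $V$. Even for reductive $H$, the finite sets $\Omega$ allowed in~\cite{RS,Ri} depend on the representation.

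On a set $Y$ satisfying~\eqref{RS} we may take $z_y=e$. Theorem~\ref{focusing} then says that the size of $y\Omega v$ and the size of $y$ modulo $F$ are bounded by powers of each other. This sharpens~\cite[Theorem~1.2]{RS}, which asserts, for reductive $H$, that one is bounded if and only if the other is.

\subsection{Non-divergence of translated measures}
Let $k=\R$ and $G\subset\SL_n(\R)$. Let $H$ be any connected Lie subgroup of $G$, and $\mu$ a probability measure on $H$ which is absolutely continuous with respect to Haar measure. For a unimodular lattice $\Lambda\subset\R^n$, let $\mu_\Lambda$ be the image of $\mu$ under $h\mapsto h\Lambda$. Take $z_g$ and $Z$ from part~1) of Theorem~\ref{subgroups}.

\begin{corollary}\label{tight}
For every compact set $\mathcal K$ of unimodular lattices, the measures $g\mu_\Lambda$ with $z_g\Lambda\in\mathcal K$ form a tight family. For a given $\Lambda$, the family $\{g\mu_\Lambda:g\in G\}$ is tight if and only if $Z\Lambda$ is relatively compact.
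\end{corollary}

For reductive $H$ the criterion is that $Z_G(H)\Lambda$ be relatively compact, as in~\cite{EMS97} and~\cite[\S1.3]{RS}. In general $Z$ is not close to a group. For the connected upper triangular subgroup of $\SL_2(\R)$ it is, up to a compact factor, the semigroup $\{\diag(e^{-t},e^t):t\geq0\}$.

\section{Preliminaries}

\subsection{The space of norms}\label{norms}
Let $X=X_n(k)$ be the set of norms on $k^n$ which come from an inner product, if $k$ is archimedean, and the set of ultrametric norms otherwise. The group $\GL_n(k)$ acts by $(gx)(v)=x(g^{-1}v)$. Suppose that the basis $(e_i)$ is orthogonal for $x\in X$. For $a\in\R^n$, let $x_a$ be the norm with the same orthogonal basis and with $x_a(e_i)=e^{a_i}x(e_i)$.

Any two points of $X$ have a common orthogonal basis. There is an invariant metric $d$ on $X$ for which all the maps $a\mapsto x_a$ are isometric embeddings of Euclidean space. With this metric $X$ is the symmetric space, or the extended Bruhat--Tits building, of $\GL_n(k)$. It is a proper CAT(0) space of dimension at most $n^2$. For these facts see~\cite[II.10]{BH} and~\cite{GI,BT}. If $o$ is the standard norm, then $|g|=d(o,go)$.

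Let $u$ be an endomorphism with matrix $(u_{ij})$ in the basis $(e_i)$, and put
\[
u_{ij}(a)=|u_{ij}|\,x_a(e_i)/x_a(e_j)=u_{ij}(0)\,e^{a_i-a_j}.
\]
Write $\Nm{u}_y$ for the operator norm relative to $y\in X$. Then
\begin{equation}\label{entries}
\max_{i,j}u_{ij}(a)\leq\Nm{u}_{x_a}\leq n\max_{i,j}u_{ij}(a).
\end{equation}
If $u$ is invertible, a common orthogonal basis for $y$ and $uy$ shows that
\begin{equation}\label{opnorm}
\log\max_\pm\Nm{u^{\pm1}}_y\leq d(y,uy)\leq\sqrt n\,\log\max_\pm\Nm{u^{\pm1}}_y.
\end{equation}
In particular, if $\Nm{1-u}_y\leq\sigma\leq1/2$, then $u$ is invertible and
\begin{equation}\label{near}
d(y,uy)\leq2\sqrt n\,\sigma.
\end{equation}

\subsection{Convexity}
We use the following facts on CAT(0) spaces; see~\cite[II.2]{BH}. The distance between two affinely parametrized geodesics is convex. Hence so is $y\mapsto d(y,sy)$, for any isometry $s$. The projection $\pi_D$ onto a nonempty closed convex set $D$ is $1$-Lipschitz, and
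\begin{equation}\label{proj}
d(y,u)^2\geq d(y,\pi_Dy)^2+d(\pi_Dy,u)^2\qquad(u\in D).
\end{equation}
We write $\conv(E)$ for the closed convex hull of $E$. A nonempty bounded set $E$ lies in a unique smallest closed ball, with centre $c(E)$ and radius $\rad(E)$. The strong convexity of squared distances gives
\begin{equation}\label{centre}
\sup_{u\in E}d(y,u)^2\geq\rad(E)^2+d(y,c(E))^2\qquad(y\in X).
\end{equation}
Finally, Jung's inequality $\rad(E)\leq\sqrt{m/(2m+2)}\,\diam(E)$ holds in every CAT(0) space of dimension at most $m$, by Caprace and Lytchak~\cite[Theorem~1.3]{CL}. With $m=n^2$ it yields
\begin{equation}\label{jung}
\rad(E)\leq(1-3\beta)\frac{\diam(E)}{\sqrt2},\qquad\text{where }\beta=\frac1{12n^2}.
\end{equation}

\subsection{Norms on representations}
The next statement is well known. It goes back to Kempf and Ness~\cite{KN} in the archimedean case, and an ultrametric form is used in~\cite{Ri}.

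\begin{proposition}\label{family}
There are a finite extension $k'$ of $k$ and a nonempty closed convex $G$-invariant set $X_G\subset X_n(k')$, with $G\backslash X_G$ compact, having the following property. Every representation $V$ carries norms $\Nm{\cdot}_x$, for $x\in X_G$, such that $\Nm{gv}_{gx}=\Nm{v}_x$ and the functions $x\mapsto\log\Nm{v}_x$, for $v\neq0$, are convex and uniformly Lipschitz.

If $k$ is archimedean, one can take $k'=k$, $X_G=Go$, and for $\Nm{\cdot}_o$ any adapted norm.
\end{proposition}

\begin{proof}
Let $k$ be archimedean. By the Cartan decomposition, $Go$ is closed and convex, and its geodesics are the curves $t\mapsto g^{-1}\exp(-tP)o$ with $g\in G$ and $P\in\mathrm{Lie}(G)$ self-adjoint. Put $\Nm{v}_{g^{-1}o}=\Nm{gv}$. Along such a geodesic, $\log\Nm{v}_x$ has the form $\frac12\log\sum_i c_ie^{2t\theta_i}$, where $c_i\geq0$ and the $\theta_i$ are the eigenvalues of $P$ on $V$. The assertions follow.

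Let $k$ be ultrametric, and suppose first that $\mathbf G$ has a split maximal torus $\mathbf T$. Fix a Chevalley model of $\mathbf G$ over the integers of $k$. The space $V$ contains a lattice $\mathcal V$ stable under this group scheme~\cite[I.10.4]{Ja}, and $\mathcal V$ is the direct sum of its weight lattices $\mathcal V_\chi$. For $a$ in the apartment $\mathcal A=X_*(\mathbf T)\otimes\R$ put
\[
\Nm{v}_a=\max_\chi e^{-\chi(a)}\Nm{v_\chi}_{\mathcal V},
\]
where $\Nm{\cdot}_{\mathcal V}$ is the norm of the lattice. An element $t\in\mathbf T(k)$ acts on $\mathcal A$ by adding $\log|\chi(t)|$ to each $\chi(a)$, and the Weyl group has integral representatives. Hence this family of norms is equivariant under the normalizer of $\mathbf T$ in $G$. A root element $u_\alpha(t)$ acts as $\sum_{j\geq0}t^jE_j$ with $E_j\mathcal V_\chi\subset\mathcal V_{\chi+j\alpha}$, so it preserves $\Nm{\cdot}_a$ when $|t|\leq e^{\alpha(a)}$. These are the relations which define the extended building as a quotient of $G\times\mathcal A$; see~\cite[\S2]{Ti}. The family therefore extends equivariantly to the building.

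For $V=k^n$ we obtain an equivariant map from the building to $X_n(k)$. It is affine and injective on $\mathcal A$, since $k^n$ is faithful. Any two points lie in a translate of $\mathcal A$, so the map is injective and takes segments to geodesic segments. Let $X_G$ be its image. For general $V$, the function $\log\Nm{v}_a$ is a maximum of affine functions whose linear parts belong to a finite set. It is thus convex and uniformly Lipschitz on $\mathcal A$, and by equivariance on $X_G$.

In general, let $k'$ be a finite Galois extension splitting $\mathbf G$. The building over $k$ embeds $G$-equivariantly in the building over $k'$, each apartment being mapped affinely into an apartment~\cite[2.6]{Ti}. We let $X_G$ be its image in $X_n(k')$, and we restrict the norms from $V\otimes k'$ to $V$. In both cases $X_G$ is the union of the $G$-translates of a compact set. It is closed because the action is proper.
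\end{proof}

\section{Effective statements}
In this section $S$ is a bounded symmetric subset of $\GL_n(k)$, and
\[
\delta(x)=\sup_{s\in S}d(x,sx),\qquad\lambda=\inf_{x\in X}\delta(x),\qquad\Delta=\lambda+1.
\]
The function $\delta$ is $2$-Lipschitz, and $d(x,sx)\leq m\delta(x)$ for $s\in S^m$.

\begin{theorem}\label{hull}
There is an absolute constant $C_0$ such that, for $0<\eps\leq1$, $L\geq C_0n^{20}\eps^{-3}$ and every $x\in X$, the set $\conv(S^Lx)$ contains a point $p$ with $\delta(p)\leq(1+\eps)\lambda+\eps$.
\end{theorem}

The analogous statement fails for a rotation of the Euclidean plane through a very small angle. The next lemma is the only place where we use that the isometries are matrices.

\subsection{Three lemmas}
The first lemma says that a point of moderate displacement is close to a point of almost minimal displacement. Diagonal rescalings of this kind also appear in Bochi's work on the joint spectral radius~\cite{Bo}.

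\begin{lemma}\label{error}
Put $A=6n^2$. For every $x\in X$ and $0<\eta\leq1$ there is $y\in X$ with
\[
\delta(y)\leq\lambda+\eta\qquad\text{and}\qquad d(x,y)\leq A\bigl(\delta(x)+1+\log(1/\eta)\bigr).
\]
\end{lemma}

\begin{proof}
Choose a point at which $\delta\leq\lambda+\eta/2$. In a suitable basis it is $x_a$, with $a_1\geq\dots\geq a_n$. Put $m=\delta(x)+1$ and $T=2m+\log(8n^3/\eta)$. Define $b\in\R^n$ by
\[
b_1=0,\qquad b_i-b_{i+1}=\min(a_i-a_{i+1},T),
\]
and let $y=x_b$. Then $d(x,y)\leq n^{3/2}T$, which gives the required bound because $\log(8n^3)\leq4\sqrt n$.

Cut $\{1,\dots,n\}$ into consecutive blocks at the places where $a_i-a_{i+1}>T$. Let $s\in S$, and let $s'$ be its block upper triangular part. By~\eqref{entries} and~\eqref{opnorm}, the numbers $s_{ij}(0)$ and $s_{ij}(a)$ are at most $e^m$. As $b_i-b_j$ lies between $0$ and $a_i-a_j$, also $s_{ij}(b)\leq e^m$. The same holds for $s^{-1}$. If $i>j$ lie in different blocks, then $a_i-a_j\leq b_i-b_j\leq-T$, so $s_{ij}(a)$ and $s_{ij}(b)$ are at most $e^{m-T}$. Consequently, at each of the points $x_a$ and $x_b$,
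\[
\Nm{1-s^{-1}s'}\leq\Nm{s^{-1}}\Nm{s-s'}\leq n^2e^{2m-T}=\frac{\eta}{8n}.
\]
Thus $s'$ is invertible, and by~\eqref{near} both $d(sx_a,s'x_a)$ and $d(sx_b,s'x_b)$ are at most $\eta/4$.

The sequence $a_i-b_i$ is constant on blocks and nonincreasing. Consider the ray $\gamma(t)=x_{a-t(a-b)}$, $t\geq0$. Both $s'$ and its inverse are block upper triangular, so by~\eqref{entries} their norms stay bounded along $\gamma$. By~\eqref{opnorm}, the convex function $d(\gamma(t),s'\gamma(t))$ is bounded, hence nonincreasing. Comparing $t=1$ with $t=0$, we get
\[
d(x_b,sx_b)\leq d(x_a,s'x_a)+\eta/4\leq d(x_a,sx_a)+\eta/2\leq\lambda+\eta.\qedhere
\]
\end{proof}

The second lemma is a variant of a circumradius argument of Breuillard and Fujiwara~\cite[\S3]{BF}.

\begin{lemma}\label{almost}
Let $P\subset X$ be nonempty, let $M\geq1$, and suppose that $\rad(S^MP)\leq r$. Then there is $w\in X$ with $\delta(w)\leq2r/\sqrt M$ and $d(w,p)\leq r$ for all $p\in P$.
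\end{lemma}

\begin{proof}
The radii $r_i=\rad(S^iP)$ are nondecreasing, so $r_{i+1}^2-r_i^2\leq r^2/M$ for some $0\leq i<M$. Put $w=c(S^iP)$ and $w'=c(S^{i+1}P)$. For $s\in S$, the set $sS^iP$ has centre $sw$ and radius $r_i$, and it lies in $S^{i+1}P$. So $d(w',sw)\leq r/\sqrt M$ by~\eqref{centre}. This applies also to $s=e$, and the lemma follows.
\end{proof}

The third lemma is a colourful form of Jung's inequality. For Euclidean results of this type see Akopyan~\cite{Ak}. The greedy argument is the one used for core sets by B\u adoiu and Clarkson~\cite{BC}. Recall that $\beta=1/(12n^2)$.

\begin{lemma}\label{colour}
Let $E_1,\dots,E_N$ be nonempty subsets of $X$, and let $\tau>0$. Suppose that $d(u,u')\leq\sqrt2(1+\beta)\tau$ whenever $u\in E_i$, $u'\in E_j$ and $i\neq j$. Then some closed ball of radius $(1-\beta)\tau$ contains $E_j$ for all but at most $\beta^{-2}$ indices~$j$.
\end{lemma}

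\begin{proof}
We choose points $u_1,u_2,\dots$ from sets with distinct indices, starting with any $u_1\in E_1$. Let $c_i$ and $r_i$ be the centre and the radius of $\{u_1,\dots,u_i\}$. By~\eqref{jung},
\[
r_i\leq(1-3\beta)(1+\beta)\tau\leq(1-2\beta)\tau.
\]
We stop if all the unused sets lie within $(1-\beta)\tau$ of $c_i$. Otherwise we choose $u_{i+1}$ in an unused set with $d(c_i,u_{i+1})>(1-\beta)\tau$. Since $d(c_{i+1},u_{i+1})\leq(1-2\beta)\tau$, we have $d(c_i,c_{i+1})>\beta\tau$. Then~\eqref{centre} gives $r_{i+1}^2\geq r_i^2+\beta^2\tau^2$. So the number of chosen points is at most $1+(1-2\beta)^2\beta^{-2}\leq\beta^{-2}$.
\end{proof}

\subsection{Nested convex hulls}
We now fix the constants
\[
N=6\beta^{-3},\qquad M=(16A/\beta)^2,\qquad L_0=2MN,\qquad\tau=4M\Delta/\beta.
\]
The first three are integers depending only on $n$.

\begin{proposition}\label{coarse}
For every $x\in X$ there is $q\in X$ such that $\delta(q)\leq\Delta$ and $d\bigl(q,\conv(S^{L_0}x)\bigr)\leq\tau$.
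\end{proposition}

\begin{proof}
For $1\leq j\leq N$ put $D_j=\conv(S^{2Mj}x)$. These sets are bounded, and $S^{2M}D_i\subset D_j$ when $i<j$. The function
\[
\Psi(y)=\frac1N\sum_{j=1}^Nd(y,D_j)
\]
is $1$-Lipschitz and proper. Let $q$ minimize it on the nonempty closed set $\{\delta\leq\Delta\}$. We claim that $d(q,D_N)\leq\tau$.

Suppose not. Then $d(q,D_j)>\tau$ for every $j$. Let $q_j$ be the projection of $q$ onto $D_j$, and let $p_j$ be the point of $[q,q_j]$ at distance $\tau$ from $q$. We first show that
\begin{equation}\label{cross}
d(p_j,sp_i)\leq\sqrt2\,\tau+\beta\tau\qquad(i<j,\ s\in S^{2M}).
\end{equation}
The point $u=sq_i$ lies in $D_j$, so $d(q_j,u)\leq d(q,u)$ by~\eqref{proj}. Hence the Euclidean comparison triangle of $(q,q_j,u)$ has angle at most $\pi/2$ at $q$. If $u'$ is the point of $[q,u]$ at distance $\tau$ from $q$, the CAT(0) inequality gives $d(p_j,u')\leq\sqrt2\,\tau$.

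Next, $sp_i$ is the point of $[sq,u]$ at distance $\tau$ from $sq$. Let $u''$ divide $[sq,u]$ in the same ratio as $u'$ divides $[q,u]$. By convexity $d(u',u'')\leq d(q,sq)$. The lengths of the two segments differ by at most $d(q,sq)$, so also $d(u'',sp_i)\leq d(q,sq)$. Since $2d(q,sq)\leq4M\Delta=\beta\tau$, this proves~\eqref{cross}.

As $S$ is symmetric, \eqref{cross} shows that the sets $E_j=S^Mp_j$ satisfy the hypothesis of Lemma~\ref{colour}. We obtain a set $J$ of at least $N-\beta^{-2}=(1-\beta/6)N$ indices such that $P=\{p_j:j\in J\}$ satisfies $\rad(S^MP)\leq(1-\beta)\tau$. Lemma~\ref{almost} then provides a point $w$ with
\[
\delta(w)\leq2\tau/\sqrt M,\qquad d(w,p_j)\leq(1-\beta)\tau\quad(j\in J).
\]
For $j\in J$ we get
\[
d(w,D_j)\leq d(w,p_j)+d(p_j,q_j)\leq d(q,D_j)-\beta\tau.
\]
For the other indices $d(w,D_j)\leq d(q,D_j)+2\tau$, because $d(w,q)\leq2\tau$. Therefore
\[
\Psi(w)-\Psi(q)\leq-\Bigl(1-\frac\beta6\Bigr)\beta\tau+\frac\beta6\cdot2\tau\leq-\frac{\beta\tau}2.
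\]
Finally, Lemma~\ref{error} with $\eta=1$ gives a point $q'$ with $\delta(q')\leq\Delta$ and
\[
d(w,q')\leq A\Bigl(\frac{2\tau}{\sqrt M}+1\Bigr)=\frac{\beta\tau}8+A\leq\frac{\beta\tau}4.
\]
Thus $\Psi(q')<\Psi(q)$, contrary to the choice of $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{hull}}
For $j\geq0$ put $B_j=\conv(S^{L_0+j}x)$. Apply Lemma~\ref{error}, with $\eta=\eps/2$, to the point $q$ of Proposition~\ref{coarse}. We obtain $y$ with $\delta(y)\leq\lambda+\eps/2$ and
\[
d(sy,B_0)\leq R\Delta\quad(s\in S),\qquad\text{where }R=\frac{4M}{\beta}+A\Bigl(2+\log\frac2\eps\Bigr)+1.
\]
Let $y_j=\pi_{B_j}(y)$. Fix $s\in S$, and put $t_j=d(sy,B_j)^2$; this is a nonincreasing sequence. Let $j\geq1$. If $D$ is closed and convex and $B_{j-1}\subset D\subset B_{j+1}$, then~\eqref{proj} gives
\[
d\bigl(\pi_D(sy),\pi_{B_{j+1}}(sy)\bigr)^2\leq t_{j-1}-t_{j+1}.
\]
This applies to $D=sB_j$, for which $\pi_D(sy)=sy_j$. It also applies to $D=B_j$, for which $\pi_D(sy)$ is within $\delta(y)$ of $y_j$. Hence
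\[
d(y_j,sy_j)\leq\delta(y)+2\sqrt{t_{j-1}-t_{j+1}}.
\]
Let $m=\lceil32R^2/\eps^2\rceil$. Since $\sum_{j=1}^m(t_{j-1}-t_{j+1})\leq2R^2\Delta^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{average}
\frac1m\sum_{j=1}^md(y_j,sy_j)\leq\delta(y)+2R\Delta\sqrt{\frac2m}\leq\lambda+\frac\eps2+\frac{\eps\Delta}2.
\end{equation}

Put $\bar y_1=y_1$, and let $\bar y_j$ be the point at a fraction $1/j$ of the way from $\bar y_{j-1}$ to $y_j$. The point $p=\bar y_m$ lies in $B_m$ and does not depend on $s$. By induction, $f(p)\leq\frac1m\sum_{j=1}^m f(y_j)$ for every convex function $f$. So~\eqref{average} shows that $\delta(p)\leq(1+\eps)\lambda+\eps$.

It remains to note that $N=O(n^6)$, $M=O(n^8)$ and $R=O(n^{10}\log(2/\eps))$, whence $L_0+m=O(n^{20}\eps^{-3})$.\qed

\section{Proof of Theorem~\ref{main}}
Take $k'$ and $X_G$ from Proposition~\ref{family}. Fix $o'\in X_G$ and $r\geq0$ such that every point of $X_G$ is within $r$ of $Go'$. In the archimedean case we take $o'=o$ and $r=0$.

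We work in $X_n(k')$ with $S=\Omega$. For $h\in G$ we have $\delta(h^{-1}o)=|h\Omega h^{-1}|$, so $\lambda\leq\ell(\Omega)$. Theorem~\ref{hull} provides a point
\[
p\in\conv(\Omega^Lg^{-1}o')\subset X_G\qquad\text{with}\qquad\delta(p)\leq(1+\eps)\ell(\Omega)+\eps.
\]
Choose $z\in G$ with $d(z^{-1}o',p)\leq r$.

\subsection{The first condition}
As $\delta$ is $2$-Lipschitz,
\[
|z\Omega z^{-1}|=\delta(z^{-1}o)\leq\delta(p)+2r+2d(o,o').
\]
This is~1), with $b_G=2r+2d(o,o')$.

\subsection{The second condition}
All norms on $V$ are equivalent, so we may assume that $\Nm{\cdot}=\Nm{\cdot}_{o'}$. Then $\Nm{hv}=\Nm{v}_{h^{-1}o'}$ for $h\in G$. Let $\kappa$ be the Lipschitz constant given for $V$ by Proposition~\ref{family}. A continuous convex function has the same supremum on a set and on its closed convex hull. As $\Omega^L$ is symmetric, we get
\[
e^{-\kappa r}\Nm{zv}\leq\Nm{v}_p\leq\sup_{\omega\in\Omega^L}\Nm{v}_{\omega^{-1}g^{-1}o'}=\sup_{\omega\in\Omega^L}\Nm{g\omega v}.
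\]
This is~2), with $c=e^{-\kappa r}$. In the archimedean case $\Nm{\cdot}_{o'}$ is an arbitrary adapted norm, $b_G=0$ and $c=1$.\qed

\section{The case of subgroups}

\subsection{Proof of Theorem~\ref{subgroups}}
Choose a finite symmetric set $S=\{s_1,\dots,s_m\}\subset H$ which is spanning for $V_0=k^n\oplus(k^n)^*$. For $h\in H$, both $h$ and $h^{-1}$ are linear combinations of the matrices $s_i$. Hence a set $Z$ coarsely centralizes $H$ if and only if $\sup_{z\in Z}|zSz^{-1}|<\infty$.

\smallskip
1) Apply Theorem~\ref{main} to $S$, with $\eps=1$, and let $z_g$ be the element attached to $g$. The set of all $z_g$ coarsely centralizes $H$, and~\eqref{minorant} holds in every representation with the finite set $S^L$. If $\Omega$ is spanning for $V$, each element of $S^L$ acts on $V$ as a linear combination of elements of $\Omega$. So
\[
\max_{\omega\in S^L}\Nm{g\omega v}\leq C\sup_{\omega\in\Omega}\Nm{g\omega v},
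\]
with $C$ independent of $g$ and $v$. Thus $g\mapsto z_g$ is a minorant.

\smallskip
2) Let $g\mapsto z'_g$ be a minorant, and let $g$ range over a set which coarsely centralizes $H$. For $v\in V_0$ we have
\[
c\Nm{z'_gv}\leq\max_{s\in S}\Nm{(gsg^{-1})gv}\leq C\Nm{gv}.
\]
So the operators $z'_gg^{-1}$ are uniformly bounded on $k^n$ and on its dual. They therefore form a bounded subset of $G$, and so do their inverses. Since $g=(z'_gg^{-1})^{-1}z'_g$, the assertion follows.

\smallskip
3) Condition~(a) holds if and only if some minorant has values in $Z_G(H)$. Indeed, if $g=yz$ with $z\in Z_G(H)$, then $g\omega v=y\omega(zv)$, so that~\eqref{RS} and~\eqref{minorant} are the same inequality. Given such a minorant, we take for $Y$ the closure of $\{gz_g^{-1}:g\in G\}$. Passing to the closure is harmless, since it suffices to check~\eqref{RS} for finite spanning sets.

A minorant remains one after multiplication on the left by a bounded function $G\to G$. By~1) and~2), condition~(a) therefore holds if and only if every coarsely centralizing set is bounded modulo $Z_G(H)$. This says that the map
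\[
G/Z_G(H)\longrightarrow G^m,\qquad g\longmapsto(gs_1g^{-1},\dots,gs_mg^{-1}),
\]
is proper. It is proper if and only if its image is closed, because by Baire's theorem it is a homeomorphism onto its image when the image is locally compact.

We now use the following theorem: the $G$-conjugacy class of a tuple in $G^m$ is closed if and only if the tuple generates a completely reducible subgroup. For local fields see Parreau~\cite{Pa}; the algebraic version goes back to Richardson~\cite{Rich}. It remains to compare $\langle S\rangle$ with $H$. Every parabolic $k$-subgroup, and each of its Levi $k$-subgroups, is defined by a cocharacter, and is therefore the intersection of $\mathbf G$ with a linear space of matrices. Such a subgroup contains $H$ if and only if it contains $S$. Hence $H$ is completely reducible if and only if $\langle S\rangle$ is.\qed

\subsection{Proof of Corollary~\ref{tight}}
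We use two results of Kleinbock and Margulis, with sup norms on exterior powers. First, the members of a finite dimensional space of real analytic functions are uniformly $(C,\alpha)$-good near any point~\cite[Proposition~3.4]{KM}. Second, let $B$ be a Euclidean ball, let $\phi:3^nB\to\GL_n(\R)$ be continuous, and let $0<t\leq\varrho\leq1/n$. Suppose that, for every nonzero decomposable $p\in\bigwedge^j\Z^n$ with $1\leq j\leq n$, the function $\Nm{\phi(\cdot)p}$ is $(C,\alpha)$-good on $3^nB$ and has supremum at least $\varrho$ on $B$. Then the proportion of $B$ on which $\phi(\cdot)\Z^n$ has a nonzero vector shorter than $t$ is $O((t/\varrho)^\alpha)$, with a constant depending only on $C$, $n$ and $\dim B$~\cite[Theorem~5.2]{KM}.

Suppose that $z_g\Lambda\in\mathcal K$. Write $\Lambda=a\Z^n$ and $\phi(h)=gha$. The coordinates of $\phi(h)p$ are matrix coefficients of $H$ in $\bigwedge^j\R^n$. So each point of $H$ is the centre of a coordinate ball $B$ for which the goodness hypothesis holds uniformly in $g$, $a$ and $p$. The ball $B$ is spanning, by analyticity. Hence~\eqref{minorant} and the compactness of $\mathcal K$ give
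\[
\sup_{h\in B}\Nm{ghap}\geq c\Nm{z_gap}\geq\varrho,
\]
with $\varrho>0$ independent of $g$, $\Lambda$ and $p$. Finitely many such balls carry all but an arbitrarily small part of $\mu$. Tightness now follows from absolute continuity and Mahler's criterion.

This proves the first assertion, and the sufficiency in the second. Conversely, suppose that $\{g\mu_\Lambda:g\in G\}$ is tight. Choose compact sets $\Omega\subset H$ and $\mathcal K$ with $\mu(\Omega)>1/2$ and $(g\mu_\Lambda)(\mathcal K)>1/2$ for all $g$. For each $z\in Z$ there is then $\omega\in\Omega$ with $(z\omega z^{-1})z\Lambda\in\mathcal K$. The elements $z\omega z^{-1}$ are uniformly bounded, since $\omega^{\pm1}$ are linear combinations of the $s_i$ with bounded coefficients. So $Z\Lambda$ is relatively compact.\qed

\section{Proof of Theorem~\ref{focusing}}
We make quantitative the argument of~\cite[\S6]{RS}, which rests on a lemma of Kempf. The letter $C$ denotes constants independent of $g$, and all norms may be taken Euclidean.

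Let $U$ be the span of $Hv$. Let $G$ act on $W=\Hom(U,V)$ through $V$, and let $w\in W$ be the inclusion. Its stabilizer is $F$, and $H$ normalizes $F$. As $\Omega v$ is bounded and spans $U$,
\begin{equation}\label{compare}
\bigl|\nu(g)-\log^+\Nm{gw}\bigr|\leq C.
\end{equation}
In any fixed representation, $g^{\pm1}$ has operator norm at most $Ce^{C|g|}$. So a nonzero $F$-fixed vector $u$ satisfies
\begin{equation}\label{fixed}
\bigl|\log\Nm{gu}\bigr|\leq C(1+|g|_F),
\end{equation}
with $C$ depending on $u$. We may assume $v\neq0$. Taking $u=w$ then proves the first inequality of the theorem.

Let $\mathbf O$ be the algebraic orbit of $w$ and $\overline{\mathbf O}$ its Zariski closure. The boundary $\overline{\mathbf O}\smallsetminus\mathbf O$ is closed and invariant. By~\cite[Lemma~1.1]{Ke} it is the zero set of an equivariant polynomial map $\Phi$ from $W$ to a representation $W'$. (If the boundary is empty, take for $\Phi$ a nonzero constant in the trivial representation.) For $t\geq1$ put
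\[
K_t=\bigl\{u\in\overline{\mathbf O}(\R):\Nm{u}\leq t,\ \Nm{\Phi(u)}\geq1/t\bigr\}.
\]
This is a compact subset of $\mathbf O(\R)$. The orbit maps of $G$ in $\mathbf O(\R)$ are submersions, so $Gw$ is open and closed in $\mathbf O(\R)$, and homeomorphic to $G/F$. Hence, for large $t$, the number
\[
\psi(t)=\sup_{g:\,gw\in K_t}\ \inf_{f\in F}\bigl(\Nm{gf}+\Nm{(gf)^{-1}}\bigr)
\]
is defined and finite. The function $\psi$ is semialgebraic by the Tarski--Seidenberg theorem, so it grows at most polynomially~\cite[\S2.6]{BCR}. Thus
\begin{equation}\label{descent}
gw\in K_t\quad\Longrightarrow\quad|g|_F\leq C(1+\log t).
\end{equation}

Fix a finite set $\Omega'\subset H$ which is spanning for $W'$. The vector $\Phi(w)$ is nonzero and fixed by $F$. By~\eqref{minorant} and~\eqref{fixed}, for each $g\in G$ there is $\omega\in\Omega'$ with
\[
\log\Nm{\Phi(g\omega w)}\geq\log\Nm{z_g\Phi(w)}-C\geq-C(1+|z_g|_F).
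\]
On the other hand $g\omega w=(gw)\circ\omega|_U$, so $\log\Nm{g\omega w}\leq\nu(g)+C$ by~\eqref{compare}. Now~\eqref{descent} gives
\[
|g\omega|_F\leq C\bigl(1+\nu(g)+|z_g|_F\bigr).
\]
Since $\omega$ normalizes $F$, we have $|g|_F\leq|g\omega|_F+|\omega|$. This proves the second inequality.\qed

\end{document}
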